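\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{\bf The critical coupling for spinning $\sigma$-model solitons in $2+1$ dimensional AdS gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the gravitating $O(3)$ $\sigma$ model in $2+1$ dimensions with a negative cosmological constant has a stationary equivariant soliton of degree $n\ge1$ if and only if the coupling constant satisfies $\alpha<1/(2n)$. Every soliton spins with frequency $|\omega|>n$ in AdS units, and this bound is also sharp.
\end{abstract}

\section{Introduction}
The gravitating $O(3)$ $\sigma$ model describes a wave map $X$ from a $2+1$ dimensional spacetime with metric $g$ into the unit sphere with metric $dF^2+\sin^2\!F\,d\Phi^2$. The Einstein equations read
\begin{equation}\label{einstein}
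R_{ab}=2\Lambda g_{ab}+\alpha\left(\partial_aF\,\partial_bF+\sin^2\!F\,\partial_a\Phi\,\partial_b\Phi\right),
\end{equation}
where $\alpha=8\pi Gf_\pi^2>0$ is the dimensionless coupling constant. We choose the unit of length so that $\Lambda=-1$, and consider stationary equivariant fields
\begin{equation}\label{ansatz}
g=-N^2dt^2+ds^2+r^2(d\phi-w\,dt)^2,\qquad F=F(s),\qquad \Phi=n\phi-\omega t .
\end{equation}
Here $n$ is a positive integer, $\omega$ is real, and $N,r,w$ are functions of the proper distance $s$ from the center.

We call a solution \emph{regular} if it is defined for all $s\ge0$, is smooth at the center with $F(0)=0$, and has $N>0$ and $r>0$ for $s>0$. Thus it has complete spatial slices, no horizons and no closed timelike curves. A \emph{soliton} is a regular solution with $F\not\equiv0$ such that
\begin{equation}\label{infty}
r\to\infty,\qquad N/r\to1,\qquad w\to0,\qquad F\to d\pi\qquad (s\to\infty)
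\end{equation}
for some integer $d$. Up to orientation, the map has degree $n$ if $d$ is odd and degree zero if $d$ is even.

For $\Lambda=0$ the static solitons are explicit \cite{cl,cg}. They have deficit angle $4\pi\alpha n$, which restricts the coupling to $2\alpha n<1$. For $\Lambda<0$, static solitons were reported in \cite{km}, but Bizo\'n and Wasserman \cite{bw} proved that none exists with $n=d=1$. No-go theorems for time-independent scalar fields in four and more dimensions were given in \cite{sos}. Harms and Stern \cite{hs} observed that rotation evades the obstruction of \cite{bw}. They found regular spinning solitons with $n=1$ numerically, and along one of their families the solutions ended at $\alpha\approx0.28$. Related numerical work on rotating boson stars is in \cite{ar,scm}.

To our knowledge it has not been proved that spinning $\sigma$-model solitons exist, and the range of couplings that admits them has not been determined. The deficit angle argument does not apply, because a negative cosmological constant can compensate for any amount of positive curvature on a spatial slice. We settle both questions. Primes denote derivatives with respect to $s$.

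\begin{theorem}
{\rm(i)} Every soliton satisfies
\begin{equation}\label{main}
|\omega|>n\qquad\text{and}\qquad \alpha n\int_0^\infty|F'\sin F|\,ds<1 .
\end{equation}
In particular, $2\alpha n|d|<1$.

{\rm(ii)} If $2\alpha n<1$, there are solitons in which $F$ increases strictly from $0$ to $\pi$, with $\omega/n$ arbitrarily close to $1$.

Hence solitons of degree $n$ exist if and only if $\alpha<1/(2n)$.
\end{theorem}

The result of \cite{bw} is the case $\omega=0$, $w\equiv0$, $n=d=1$ of part (i). We reduce the field equations in section 2, prove the two inequalities (\ref{main}) in sections 3 and 4, and construct the solitons in section 5.

\section{Stationary solutions for $\Lambda<0$}
As in Cl\'ement's treatment of $2+1$ gravity with two Killing vectors \cite{cl2}, we work with the metric $h(s)$ induced on the surfaces $s=\mathrm{const}$. We use the basis
\[
K=\frac{1}{N(0)}\left(\partial_t+\frac{\omega}{n}\partial_\phi\right),\qquad L=\partial_\phi ,
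\]
in which $K$ leaves the map invariant. Let
\[
V=-h(K,K),\quad W=h(K,L),\quad R=\sqrt{W^2+Vr^2}=\frac{Nr}{N(0)},\quad a=\int_0^sR\,ds ,
\]
and let $\Omega=(\omega/n-w(0))/N(0)$. Reversing time if necessary, we assume that $\Omega\ge0$.

Put $Q=\frac12Rh^{-1}h'$. Since $|d\Phi|^2=n^2V/R^2$, the tangential and normal Einstein equations are
\begin{equation}\label{Q}
Q'=2R\,\mathrm{Id}-\alpha R\sin^2\!F\;\nabla\Phi\otimes d\Phi,\qquad \det Q=R^2+\tfrac12\alpha H,
\end{equation}
where $H=R^2F'^2-n^2V\sin^2\!F$. The mixed equations hold identically. The wave map equation and its immediate consequence are
\begin{equation}\label{F}
(RF')'=\frac{n^2V}{R}\sin F\cos F,\qquad H'=-n^2V'\sin^2\!F .
\end{equation}
Smoothness at the center gives $R\sim s$, $V(0)=1$, $W(0)=H(0)=0$ and $Q(0)K=\Omega L$. As $d\Phi(K)=0$, equation (\ref{Q}) integrates to
\[
QK=2aK+\Omega L .
\]
It follows that $RW'=4aW+2\Omega r^2$, so $W\ge0$. We may therefore define
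\begin{equation}\label{defs}
\theta=\frac{r^2}{R+W},\qquad \zeta=\theta',\qquad k=\frac{2a+\Omega\theta}{R},\qquad m=\Omega-kV .
\end{equation}
On a regular solution $\theta>0$ and $k>0$ for $s>0$. At the center $\theta=0$, $\zeta=1$ and $k=\Omega$.

The vector $\ell=L-\theta K$ is null, $h(K,\ell)=R$, and $\nabla\Phi=n(RK+V\ell)/R^2$. Differentiating $h(\ell,\ell)=0$ and using the symmetry of $Q$ with respect to $h$, we find
\[
QK=kR\,K+\Omega\,\ell,\qquad Q\ell=R\zeta\,K+(kR+V\zeta)\,\ell .
\]
Introduce the abbreviations
\[
\rho=\frac{\alpha n^2\sin^2\!F}{R},\qquad p=\frac{\alpha H}{2R^2}.
\]
The relations $V'=-2h(QK,K)/R$ and $R'=\operatorname{tr}Q$, together with (\ref{Q}), become
\begin{equation}\label{sys}
V'=-2m,\qquad R'=2kR+V\zeta,\qquad \zeta'=-2k\zeta-\rho ,
\end{equation}
\begin{equation}\label{con}
p=k^2-1-\frac{m\zeta}{R}.
\end{equation}

These steps can be reversed. A solution of (\ref{F}) and (\ref{sys}) with the above central values and with $R,\theta>0$ defines a solution of the field equations through $W=R-V\theta$ and $r^2=\theta(R+W)$. The constraint (\ref{con}) then holds automatically, since its two sides, multiplied by $R^2$, vanish at $s=0$ and have the same derivative $mR\rho$.

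We record some identities, each obtained by differentiating and using (\ref{defs})--(\ref{con}):
\begin{equation}\label{id1}
k'=1-k^2-p,\qquad (pR^2)'=mR\rho,\qquad \left(\frac mR\right)'=\frac{2Vp}{R},
\end{equation}
\begin{equation}\label{id2}
\left(\frac RV-\theta\right)'=\frac{2\Omega R}{V^2},\qquad
\left(\frac{RV'}{V}\right)'=4R\left(1-\frac{\Omega^2}{V^2}\right)\qquad(V\ne0).
\end{equation}
The function $q=R'-4a$ satisfies
\begin{equation}\label{q}
q=2\Omega\theta+V\zeta,\qquad q'=-V\rho,\qquad q(0)=1 .
\end{equation}
Finally, with $u=k+1$, the function
\begin{equation}\label{B}
B=u^2V+2um=u(\Omega+V+m)=u\big(2\Omega-(k-1)V\big)
\end{equation}
satisfies $B'=-2mp$ and $B(0)=(1+\Omega)^2$.

\section{Non-existence of solitons for $|\omega|\le n$}
Consider a regular solution with $F\not\equiv0$. There are three cases.

If $\Omega<1$, the second identity in (\ref{id2}) shows that $V'>0$ for all $s>0$. By (\ref{F}), $H$ becomes negative and
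\[
\left(\frac HV\right)'=-\frac{V'R^2F'^2}{V^2}\le0 .
\]
Hence $n^2\sin^2\!F\ge-H/V$ is bounded away from zero for large $s$, and the solution is not a soliton. This is the argument of \cite{bw}, whose monotone function is $1+H/V$ when $n=1$ and $\Omega=0$.

If $\Omega=1$, the same identity and Gronwall's inequality give $V\equiv1$. Then $k\equiv1$ and $H\equiv0$, so $R|F'|=n|\sin F|$. Self-dual solutions of this type appear in \cite{it,kk}. Since $a'=R=2a+\theta>2a$, the function $R$ grows at least exponentially and $1/R$ is integrable at infinity. The inequality $|(\sin F)'|\le n|\sin F|/R$ again keeps $\sin F$ away from zero.

Thus every soliton has $\Omega>1$, which we assume from now on. By (\ref{id2}), $V'<0$ while $V>0$, and $m/R\to\Omega^2-1$ as $s\to0$. Where $V\le0$ we have $m\ge\Omega$. So $m>0$ for all $s>0$, and $V$ is strictly decreasing. By (\ref{id1}), $p\ge0$, with strict inequality from some point on, and
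\begin{equation}\label{Vup}
m\ge(\Omega^2-1)R,\qquad V\le1-2(\Omega^2-1)a\qquad\text{as long as }V\ge0 .
\end{equation}
For a soliton $a\to\infty$, so $V$ changes sign. Beyond its zero, $\theta+R/|V|$ decreases by (\ref{id2}). As $\theta>0$, the ratio $V/R$ stays below a negative constant for large $s$. On the other hand, (\ref{infty}) gives
\[
\frac VR\to\frac{1-\omega^2/n^2}{N(0)} .
\]
This proves that $|\omega|>n$.

\section{Non-existence of topological solitons for $2\alpha n\ge1$}
We now prove the second inequality in (\ref{main}). It holds for every regular solution with $\Omega>1$, whatever its behavior at infinity. The idea is to combine Bogomol'nyi's inequality, with a weight adapted to the geometry, and a monotone function whose positivity comes from the absence of closed timelike curves.

Let $Z=\theta+\zeta/u$. From (\ref{sys}) and (\ref{id1}),
\begin{equation}\label{Z}
Z'=\frac{p\zeta}{u^2}-\frac\rho u .
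\end{equation}
We claim that $Z\ge0$. Wherever $Z<0$ we have $\zeta<0$, and hence $Z'\le0$. So if $Z(s_0)<0$, then $Z\le Z(s_0)$ for all later $s$, and
\[
\theta'=u(Z-\theta)\le Z(s_0)<0 .
\]
This would drive $\theta$, and with it $r$, to zero at finite $s$, contrary to regularity.

By (\ref{sys}), $\zeta$ is positive on an interval $[0,s_c)$, where $s_c\le\infty$, and nonpositive afterwards. For $s\le s_c$ the constraint (\ref{con}) gives $k\ge1$. Therefore $B>0$ there, as one sees from the second expression in (\ref{B}) if $V\ge0$ and from the third if $V<0$. Define
\[
A(s)=\sqrt{B(s)}\quad(s\le s_c),\qquad A(s)=\sqrt{B(s_c)}\quad(s>s_c).
\]
Since $B$ is nonincreasing, $A^2\ge B$ everywhere. Now set
\begin{equation}\label{Psi}
\Psi=AZ+\frac{pR}{A},\qquad
\mathcal E=\frac\alpha2\left(\frac uA\,RF'^2+\frac Au\,\frac{n^2\sin^2\!F}{R}\right).
\end{equation}
Then $\Psi\ge0$, $\Psi(0)=1$ and $\mathcal E\ge\alpha n|F'\sin F|$.

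We shall show that $\Psi'+\mathcal E\le0$. The definition of $H$ and (\ref{id1}) give
\[
\mathcal E=\frac{upR}{A}+\frac{u^2V+A^2}{2uA}\,\rho,\qquad (pR)'=m\rho-p(2kR+V\zeta).
\]
Combining these with (\ref{Z}), and using $B=u^2V+2um$ and the constraint in the form $u(k-1)R=pR+m\zeta$, we obtain
\begin{equation}\label{key}
\Psi'+\mathcal E=A'\left(Z-\frac{pR}{A^2}\right)
+\frac{A^2-B}{uA}\left(\frac{p\zeta}{u}-\frac\rho2\right)
+\frac{p}{uA}\,(m\zeta-pR).
\end{equation}
For $s>s_c$ we have $A'=0$ and $\zeta\le0$. The right side is then nonpositive, and it is negative where $p>0$.

For $0<s<s_c$ we have $A^2=B$ and $A'=-mp/A$, so (\ref{key}) reduces to
\begin{equation}\label{key2}
\Psi'+\mathcal E=-\frac pA\left[m\theta+\frac{pR\,(\Omega+V)}{B}\right].
\end{equation}
The bracket is positive if $V\ge-\Omega$. To treat $V<-\Omega$, note that $q>0$ on $[0,s_c)$. Indeed, by (\ref{q}), $q$ is positive while $V\ge0$ and nondecreasing once $V<0$. The equation $(R-2a)'=q-2(R-2a)$ then gives $R>2a$, which by (\ref{defs}) means that
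\[
(k-1)R<\Omega\theta .
\]
For $V<-\Omega$ and $s<s_c$ we also have $p\le u(k-1)$, $B\ge2\Omega u$ and $m>|V|$. Therefore
\[
\frac{pR\,|\Omega+V|}{B}\le\frac{(k-1)R\,|V|}{2\Omega}<\frac{\theta|V|}{2}<m\theta ,
\]
and the bracket is positive in this case too.

Thus $\Psi'+\mathcal E\le0$, with strict inequality wherever $p>0$. Integration yields
\[
\alpha n\int_0^\infty|F'\sin F|\,ds\le\int_0^\infty\mathcal E\,ds<1 .
\]
If $F$ runs from $0$ to $d\pi$, the first integral is at least $2|d|$. This completes the proof of part (i).

\section{Existence of solitons for $2\alpha n<1$}
Let $q_0=1-2\alpha n>0$. We fix $\Omega\in(1,2]$ sufficiently close to $1$ and shoot from the center in the parameter $b\ge0$, where $F\sim bs^n$. Below, $c$ and $C$ denote positive constants depending only on $\alpha$ and $n$.

\medskip\noindent\emph{The center.}
Let $d\sigma=ds/R$ and $U=R/V-\theta$. While $V>0$, equations (\ref{F}) and (\ref{sys}) are equivalent to
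\begin{gather*}
a_\sigma=R^2,\qquad q_\sigma=-\alpha n^2V\sin^2\!F,\qquad U_\sigma=2\Omega R^2/V^2,\\
(\log R)_\sigma=4a+q,\qquad(\log V)_\sigma=4a-2\Omega U,\qquad F_{\sigma\sigma}=n^2V\sin F\cos F .
\end{gather*}
As $\sigma\to-\infty$ we require $a,U\to0$, $q\to1$ and $(Re^{-\sigma},V,Fe^{-n\sigma})\to(1,1,b)$. Regard this triple as holomorphic functions of $z=e^{2\sigma}$. Integrate the six equations from $-\infty$ in the order written, inverting $\partial_\sigma^2-n^2$ in the last one and using the updated $V$ there. This produces a new triple which differs from $(1,1,b)$ by terms carrying a factor $z$. On a small disc in $z$ the resulting map is a contraction, locally uniformly in $b$, so its fixed point depends continuously on $b$.

Since $se^{-\sigma}$ is holomorphic in $z$ and equals $1$ at $z=0$, the functions $V$, $W=VU$, $r^2$ and $F/s^n$ are analytic in $s^2$. Moreover $W=O(s^2)$ and $r^2=s^2+O(s^4)$. The solution is therefore smooth at the center.

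\medskip\noindent\emph{The region $V\ge0$.}
Consider an initial interval on which $V\ge0$ and $F\le\pi$. There $V$ decreases by (\ref{id2}), so $0\le H\le n^2(1-V)$. Hence
\begin{equation}\label{Fb}
n\sqrt V\sin F\le RF'\le n ,
\end{equation}
and $F'>0$ for $s>0$ if $b>0$. It follows that $V\rho\le\alpha nF'\sin F$, so (\ref{q}) gives $q_0\le q\le1$. Solving $R'=4a+q$ we get $R=\int_0^s\cosh 2(s-s')\,q(s')\,ds'$, whence
\begin{equation}\label{Rb}
\tfrac12q_0\sinh2s\le R\le\tfrac12\sinh2s,\qquad R'\ge q_0\cosh2s .
\end{equation}
The function $\theta$ stays positive, since at its first zero we would have $q=V\zeta\le0$. Differentiation shows that
\begin{equation}\label{theta}
R\theta'=q\theta-\Omega\theta^2-j,\qquad j=\int_0^sW\rho\,ds .
\end{equation}
Here $0\le W\le R$, so $0\le j\le\alpha n^2s$ and $\theta<1$. These bounds allow us to continue the solution until $V=0$ or $F=\pi$. By (\ref{Vup}), whose derivation is local, this happens at a value of $s$ that is bounded independently of $b$.

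We also need a lower bound on $V$. Let $y=1+\Omega^2-2V$. From (\ref{sys}), (\ref{con}) and (\ref{B}),
\[
\frac{mR'}{R}=B-2\Omega-2V-pV\le y .
\]
Thus $y'=4m\le(2/q_0)\,y\tanh2s$, and
\begin{equation}\label{Vlow}
1-V\le\tfrac12(\Omega^2-1)\left[(\cosh2s)^{1/q_0}-1\right].
\end{equation}
In particular, if $V$ reaches zero at a point $s_*$ with $F(s_*)\le\pi$, then $s_*\to\infty$ as $\Omega\to1$, uniformly in $b$. We take $\Omega$ so close to $1$ that (\ref{Vlow}) gives $V\ge1/2$ for $s\le1$.

\medskip\noindent\emph{The region $V<0$.}
Suppose that $V(s_*)=0$ and $F(s_*)\le\pi$. For $s\ge s_*$ put $v=-V/R$. In addition to (\ref{theta}) we have
\begin{gather*}
Rv'=2\Omega-(q-2\Omega\theta)v,\qquad (RF')'=-n^2v\sin F\cos F,\\
q'=\alpha n^2v\sin^2\!F,\qquad j'=\alpha n^2(1+v\theta)\sin^2\!F .
\end{gather*}
At $s_*$ we have $v=0$ and $\theta=q/(2\Omega)\in[q_0/4,1/2]$. As long as $0<\theta<1$ and $v<1$, the function $V$ decreases, so $v\ge0$ and $q\ge q_0$. The lower bound on $R$ in (\ref{Rb}) then persists, while $q$, $j$ and $R|F'|$ are at most $Cs$. Therefore
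\begin{equation}\label{tail}
|\theta'|+|v'|+|F'|\le Cse^{-2s}.
\end{equation}
For $\Omega$ close to $1$, the integral of the right side over $(s_*,\infty)$ is so small that $q_0/8<\theta<3/4$ and $v<1/2$ for all $s\ge s_*$. Hence the solution is regular, and $\theta,v,F$ have limits at infinity. Since (\ref{tail}) is uniform in $b$, the limit $F(\infty)$ depends continuously on $b$ among such solutions.

We may also assume that $n^2\int_{s_*}^\infty s\,ds/R\le1/3$. Suppose that $F'(s_0)=0$ for some $s_0\ge s_*$, and let $D=\sup_{s\ge s_0}|F(s)-F(s_0)|$. Integrating the equation for $F$ twice gives $D\le\frac13\left(D+|F(s_0)-\pi|\right)$. Consequently
\begin{equation}\label{turn}
F'(s_0)=0\quad\Longrightarrow\quad|F(\infty)-F(s_0)|\le\tfrac12|F(s_0)-\pi| .
\end{equation}

\medskip\noindent\emph{Large $b$.}
Let $\mathcal B$ be the set of $b\ge0$ for which the solution reaches $V=0$ while $F$ is still less than $\pi$. We claim that $\mathcal B$ is bounded.

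Take $b\in\mathcal B$. By (\ref{Rb}) and (\ref{Vlow}),
\begin{equation}\label{err}
\int_0^1\left(1-\sqrt V+4a\right)\frac{ds}{R}\le C .
\end{equation}
Together with (\ref{Fb}) and $R'\le1+4a$, this gives $\tan(F/2)\ge cbR^n$ for $s\le1$. So if $b$ is large, $F=\pi/2$ at some $s_1<1$, and
\[
R_1:=R(s_1)\le Cb^{-1/n}<1 .
\]
On the $\sigma$-interval of length $\pi/(4n)$ ending at $s_1$ we have $F\ge\pi/4$ and $R\ge cR_1$, because $F_\sigma\le n$ and $(\log R)_\sigma\le C$. Equations (\ref{F}), (\ref{q}) and (\ref{Vup}) now yield
\[
\eta:=H(s_1)/n^2\ge c(\Omega^2-1)R_1^2,\qquad q(s_1)\le1-\gamma,\qquad\gamma=\pi\alpha n/16 .
\]
On $[s_1,1]$ we have $RF'\ge n\sqrt V(\eta+\sin^2\!F)^{1/2}$ and $F<\pi$. By (\ref{err}),
\[
\int_{s_1}^1\frac{ds}{R}\le C+\frac1n\int_{\pi/2}^{\pi}\frac{dF}{\sqrt{\eta+\sin^2\!F}}\le\log\frac1{R_1}+C_\Omega ,
\]
where $C_\Omega$ denotes constants that may depend on $\Omega$ but not on $b$. Since $q$ decreases on this interval,
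\[
\log\frac{R(1)}{R_1}=\int_{s_1}^1(q+4a)\frac{ds}{R}\le(1-\gamma)\log\frac1{R_1}+C_\Omega .
\]
As $R(1)\ge q_0$, this bounds $R_1$ from below and hence $b$ from above.

\medskip\noindent\emph{Shooting.}
The set $\mathcal B$ contains $b=0$. It is open in $[0,\infty)$, because $V'=-2\Omega$ at a zero of $V$. Let $b_1$ be the smallest positive number not in $\mathcal B$.

For $b=b_1$ the function $F$ cannot reach $\pi$ while $V>0$. If it did, it would cross $\pi$ transversally, and the same would hold for slightly smaller $b$. So $F(s_*)=\pi$ and $F'(s_*)>0$. Either $F$ keeps increasing, or (\ref{turn}) applies at its first critical point. In both cases $F(\infty)>\pi$.

For $b=0$ we have $F\equiv0$. By continuity there is a $b\in(0,b_1)$ with $F(\infty)=\pi$. For this solution, (\ref{turn}) shows that $F'$ could vanish only where $F=\pi$, which would force $F\equiv\pi$. Hence $F$ is strictly increasing.

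It remains to check the asymptotics. By (\ref{tail}), $F-\pi=O(se^{-2s})$, so $q$, $j$ and $RF'$ are bounded. It follows that $F$, $\theta$ and $v$ approach their limits at the rate $O(e^{-2s})$, and that $R=R_\infty e^{2s}+O(1)$ with $R_\infty>0$. Since
\[
h(K,K)=Rv,\qquad h(K,L)=R(1+v\theta),\qquad h(L,L)=R\theta(2+v\theta),
\]
we get $h=e^{2s}h_\infty+O(1)$, where $h_\infty$ is a constant Lorentzian metric with $h_\infty(L,L)>0$. Rescaling time and passing to a rigidly rotating frame, we make $h_\infty$ a positive multiple of $-dt^2+d\phi^2$. The solution then satisfies (\ref{infty}) and has the Brown--Henneaux fall-off \cite{bh}. Its frequency is
\[
\frac\omega n=\lim_{s\to\infty}\frac WR=1+v(\infty)\,\theta(\infty),
\]
which tends to $1$ as $\Omega\to1$ by (\ref{tail}). This proves part (ii).

\medskip
The negative cosmological constant thus forces the solitons to spin, but it leaves the critical coupling at its $\Lambda=0$ value. In particular, for $\alpha\ge1/2$ there is no soliton of the form (\ref{ansatz}) with nonzero degree, at any frequency. Our arguments do not decide whether the solitons are stable, or whether there are others without equivariant symmetry.

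\end{document}
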